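\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum Bruhat cell translates]
{A short proof of Gorelik's theorem on the spectra of quantum Bruhat cell translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Gorelik stratified the prime spectra of the quantum base affine space
$R^+$ and of the quantum Bruhat cell translates $S^w$, $\check S^w$ by
intervals in the Bruhat order. She determined the minimal element and the
closure of each stratum, and related the strata to Laurent polynomial rings.

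We give a short proof of these results. It rests on one property of
conjugation by an extremal matrix coefficient, which is read off from the
$R$-matrix relation. No reduced decompositions and no earlier results on the
prime ideals of quantum algebras are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a semisimple Lie algebra of rank $l$ with Weyl group $W$. This
note concerns the prime ideals of three algebras studied by A.~Joseph \cite{J}
and M.~Gorelik \cite{G}. The first, $R=R^+$, quantizes the functions on the base
affine space. The second, $S^w$ for $w\in W$, quantizes the functions on the
$w$-translate of the open cell of the flag variety. The third, $\check S^w$, is
obtained from $S^w$ by adjoining the weight torus.

The main theorem of \cite{G} (Theorem 7.4.4 there) divides the generic part of
$\Spec R$ into strata $X(y,z)$, $y\le z$, and $\Spec\check S^w$ into strata
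$X_w(y,z)$, $y\le w\le z$. It states that $X_w(y,z)\cong X(y,z)$ and that
$X(y,z)/\ZZ_2^l$ is the spectrum of a Laurent polynomial ring, whose rank is
that of the lattice of weights fixed by $y^{-1}z$. On the way Gorelik shows that
every stratum has an explicit least element, that closures are governed by the
Bruhat order, and that $\Spec S^w$ has a similar stratification. We prove all of
this in Theorem~\ref{main}. The computation of the centre of $S^w$ in
\cite[Sect.~8]{G} is a separate matter and is not treated.

M.~Yakimov applied these results to quantum Schubert cells \cite{Y1} and to
partial flag varieties \cite{Y2}. In \cite{Y3} he carried Gorelik's arguments
over to arbitrary fields in the Schubert cell case, shortening some steps by the
theory of Goodearl and Letzter \cite{GL}. Another route to the invariant primes
of a quantum Schubert cell is due to M\'eriaux and Cauchon \cite{MC}. It uses
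root vectors and deleting derivations, and is matched with the first route in
\cite{GY}.

The long part of \cite{G} consists of two inductions on the Weyl group. The
first (6.2--6.5) follows eigenvalues along reduced words in order to split $S^w$
into a subalgebra and an ideal. The second (6.8) shows that the strata are
non-empty. We need neither. In Proposition~\ref{split} the splitting is obtained
for one fixed $w$ from two congruences satisfied by a single automorphism
$\sigma$. The same congruences give Joseph's theorem that a prime contains the
appropriate Demazure ideals, which is an input in \cite{G}. Non-emptiness becomes
the remark that a certain element is fixed by $\sigma$
(Proposition~\ref{exist}). Finally, we attach a graded prime of $R$ to every
prime of any of the three algebras (\ref{core}). This lets us treat the three
spectra at once, without knowing that the algebras are noetherian. The only
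results quoted about quantum groups are the three facts on finite dimensional
modules in~\ref{facts}.

Several ideas are borrowed, although all are proved below. The statement of the
splitting and its use for complete primeness are Gorelik's
\cite[6.5.1, 6.6]{G}. So are the computation in~\ref{unique}, the change of
field in~\ref{centre} and the substitution in~\ref{compare}; see
\cite[7.1.1, 7.4.3, 7.3]{G}. Lemma~\ref{demazure}, the Ore condition
in~\ref{ore} and the extremal weight argument in~\ref{classify} are Joseph's
\cite[10.1.8, 9.1.10, 9.3.8]{J}. The idea of playing two commutation relations
against each other is also his \cite[10.1.13]{J}; compare \cite[3.2]{Y2}. The
passage from a graded simple ring to its centre is the method of \cite{GL}.

\section{The rings $R$, $S^w$, $\check S^w$}

\subsection{}\label{notation}
As in \cite{G}, the ground field $K$ is any extension of $k(q)$, where $k$ has
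characteristic zero. Let $\alpha_1,\dots,\alpha_l$ be the simple roots, $\Lambda$
the weight lattice, $\Lambda^+$ the set of dominant weights and $\rho$ the sum of
the fundamental weights. We write $\mu\ge\eta$ if $\mu-\eta$ is a sum of simple
roots. The order on $W$ is the Bruhat order. The invariant form $(\,,)$ is
normalized so that the $(\alpha_i,\alpha_i)$ are positive even integers.

The algebra $U=U_q(\fg)$ has generators $e_i,f_i,t_i^{\pm1}$ and coproduct
$$\Delta e_i=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta f_i=f_i\otimes 1+t_i\otimes f_i,\qquad \Delta t_i=t_i\otimes t_i .$$
Let $\check T=\{\tau(\nu):\nu\in\Lambda\}$ be a multiplicative copy of $\Lambda$,
and let $T$ be the subgroup generated by the $t_i=\tau(\alpha_i)$. Let $U^+$ and
$U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. Let
$U^\pm_>\subset U^\pm$ be spanned by the non-empty monomials in these generators.

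For $\lambda\in\Lambda^+$ let $V(\lambda)$ be the simple module of highest weight
$\lambda$, and $u_{w\lambda}$ a non-zero vector of weight $w\lambda$ in it. The
Demazure modules are $V_w^\pm(\lambda)=U^\pm u_{w\lambda}$.

\subsection{}\label{facts}
We use the following standard facts.

\smallskip
(F1) \cite[Ch.~5]{Ja}. One has $V(\lambda)=U^-u_\lambda$. The submodule of
$V(\lambda)\otimes V(\nu)$ generated by $u_\lambda\otimes u_\nu$ is isomorphic to
$V(\lambda+\nu)$; we identify the two by $u_{\lambda+\nu}=u_\lambda\otimes u_\nu$.
The characters of these modules are the classical ones. In particular they are
$W$-invariant, and a weight $\eta$ of $V(\lambda)$ with
$(\eta,\eta)=(\lambda,\lambda)$ lies in $W\lambda$.

\smallskip
(F2) \cite[7.3]{Ja}. There is an isomorphism of modules
$V(\nu)\otimes V(\lambda)\to V(\lambda)\otimes V(\nu)$ of the form
$$v'\otimes v\longmapsto q^{(\lambda,\nu)-(\eta,\mu)}(1+\Theta)(v\otimes v'),
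\qquad \Theta\in U^-_>T\otimes U^+_>T,$$
where $v$ and $v'$ have weights $\eta$ and $\mu$. (We have rescaled the map of
\cite{Ja}. The generators used there are $t_ie_i$ and $f_it_i^{-1}$.)

\smallskip
(F3) \cite[4.4.5]{J}. If $y\le z$, then
$V_y^+(\lambda)\subseteq V_z^+(\lambda)$ and
$V_y^-(\lambda)\supseteq V_z^-(\lambda)$ for all $\lambda\in\Lambda^+$. Either
inclusion for $\lambda=\rho$ implies $y\le z$. (The Chevalley involution
interchanges the two cases.)

\subsection{}\label{ring}
Put $R_\lambda=V(\lambda)^*$ and $R=\bigoplus_{\lambda\in\Lambda^+}R_\lambda$. The
product of $a\in R_\lambda$ and $b\in R_\nu$ is the restriction of $a\otimes b$ to
$V(\lambda+\nu)$, so $R_\lambda R_\nu=R_{\lambda+\nu}$. The formula
$(a.x)(v)=a(xv)$ defines a right action of $U$, and
$(ab).x=\sum(a.x_{(1)})(b.x_{(2)})$.

An element of $R_{\lambda,\eta}=(V(\lambda)_\eta)^*$ is said to have
\emph{degree} $\lambda$ and \emph{weight} $\eta$. The words \emph{homogeneous} and
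\emph{graded} refer to this $\Lambda\times\Lambda$-grading. Note that $e_i$ lowers
the weight by $\alpha_i$, while $f_i$ raises it. For $a,b$ of bidegrees
$(\lambda,\eta)$, $(\nu,\mu)$ set
$$\br{a,b}=(\lambda,\nu)-(\eta,\mu)\in\ZZ .$$
The map in (F2) takes $u_\nu\otimes u_\lambda$ to $u_\lambda\otimes u_\nu$, so it
is the identity on $V(\lambda+\nu)$. Composing it with $a\otimes b$ gives the
first of the relations
\begin{equation}\label{R}
ab-q^{\br{a,b}}ba\in(b.U^+_>)(a.U^-_>),\qquad
ab-q^{-\br{a,b}}ba\in(a.U^+_>)(b.U^-_>).
\end{equation}
The second follows on exchanging $a$ and $b$. Consequently, if $b$ is homogeneous
and an ideal $I$ contains $b.U^\pm_>$, then
\begin{equation}\label{C}
ab\equiv q^{\pm\br{a,b}}\,ba \pmod I\qquad\text{for all homogeneous }a .
\end{equation}
In particular $b$ is then normal modulo $I$, that is, $Rb+I=bR+I$.

Let $c_w^\lambda$ span the line $R_{\lambda,w\lambda}$. By (F1) the vector
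$u_{w\lambda}\otimes u_{w\nu}$ spans the weight space
$V(\lambda+\nu)_{w(\lambda+\nu)}$. Hence $c_w^\lambda c_w^\nu\ne0$. Evaluating
\eqref{R} on this weight space gives $c_w^\lambda c_w^\nu=c_w^\nu c_w^\lambda$. So
we may normalize these elements to satisfy
$c_w^\lambda c_w^\nu=c_w^{\lambda+\nu}$. We abbreviate $c_w=c_w^\rho$.

\subsection{}\label{demazure}
Let $Q(w)^\pm=\bigoplus_\lambda V_w^\pm(\lambda)^\perp\subset R$. This is a graded
$U^\pm$-stable subspace. It is an ideal, because
$V_w^\pm(\lambda+\nu)\subseteq V_w^\pm(\lambda)\otimes V_w^\pm(\nu)$. It contains
$c_w^\nu.U^\pm_>$ but not $c_w^\nu$. Thus \eqref{C} holds for $b=c_w^\nu$ and
$I=Q(w)^\pm$. By (F3),
\begin{equation}\label{B}
\begin{aligned}
y\le z&\iff Q(y)^-\subseteq Q(z)^-\iff c_z\notin Q(y)^-\\
&\iff Q(z)^+\subseteq Q(y)^+\iff c_y\notin Q(z)^+ .
\end{aligned}
\end{equation}

\begin{lem}
The rings $R/Q(w)^\pm$ are domains. In particular so is $R=R/Q(1)^-$.
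\end{lem}

\begin{proof}
We treat the upper sign. For the lower one, replace $e_i$ by $f_i$ and
``minimal'' by ``maximal''. If the graded ring $R/Q(w)^+$ is not a domain, then
$ab=0$ for some non-zero homogeneous $a,b$, of degrees $\lambda,\nu$ say. For
these degrees choose $a,b$ with the sum of their weights minimal. Fix $i$ and take
the largest $r,s$ with $a.e_i^r\ne0$ and $b.e_i^s\ne0$. By the $q$-binomial
formula, $0=(ab).e_i^{r+s}$ is a non-zero scalar times $(a.e_i^r)(b.e_i^s)$.
Minimality gives $r=s=0$. So all the $e_i$ kill $a\in V_w^+(\lambda)^*$ and
$b\in V_w^+(\nu)^*$. These elements are therefore multiples of $c_w^\lambda$ and
$c_w^\nu$, and $ab\ne0$, a contradiction.
\end{proof}

\subsection{}\label{ore}
Fix $w\in W$ and write $c=c_w$. For $\lambda\in\Lambda$, $\beta\ge0$ and large
$j$, let $M_j$ be the component of $R$ of degree $\lambda+j\rho$ and weight
$w(\lambda+j\rho-\beta)$. By (F1), $\dim M_j\le\dim U^-_{-\beta}$. Multiplication
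by $c$ on either side embeds $M_j$ in $M_{j+1}$. Hence $cM_j=M_{j+1}=M_jc$ for
$j\gg0$. It follows that the powers of $c$ form an Ore set, and that
$$R^w=R[c_w^{-1}]$$
has finite dimensional homogeneous components. All the $c_w^\lambda$ are invertible
in $R^w$, and we extend this notation multiplicatively to $\lambda\in\Lambda$.

For a graded ideal $I$ of $R$ put $I^w=R^wI=\bigcup_jc^{-j}I$. Then
$c^{-1}I^wc\subseteq I^w$, and equality holds by finite dimensionality. So
$I^wc^{-1}=c^{-1}I^w$, and $I^w$ is a two-sided ideal. The map $I\mapsto I^w$
therefore preserves sums and products. A congruence \eqref{C} modulo $I$ remains
valid modulo $I^w$ for all homogeneous $a\in R^w$. If $c$ is regular (not a zero
divisor) modulo $I$, then $I^w\cap R=I$. If moreover $R/I$ is a domain, then so is
$R^w/I^w$.

\subsection{}\label{strata}
The algebra $S^w$ is the part of degree $0$ of $R^w$. The skew-product
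$\check S^w=S^w\#\check T$ is $\bigoplus_\nu S^w\tau(\nu)$, with
\begin{equation}\label{skew}
s\,\tau(\nu)=q^{(\nu,\eta)}\tau(\nu)\,s\qquad\text{for }s\in S^w\text{ of weight }\eta .
\end{equation}
Let $\Spec_+R$ be the set of primes of $R$ which do not contain $R_\rho$, or
equivalently the sum of the $R_\lambda$ with $\lambda$ regular. All spectra carry
the Jacobson topology.

From now on $\Omega$ stands for one of the algebras $R$, $S^w$, $\check S^w$, with
the following conventions. Here $b\in R_\lambda$.
$$\begin{array}{c|c|c|c}
\Omega & \mathcal X_\Omega & b_\Omega & \text{admissible pairs }(y,z)\\ \hline
R & \Spec_+R & b & y\le z\\
S^w,\ \check S^w & \Spec\Omega & c_w^{-\lambda}b & y\le w\le z
\end{array}$$
For $P\in\mathcal X_\Omega$ let $C_P(\lambda)$ be the set of weights of those
homogeneous $b\in R_\lambda$ for which $b_\Omega\notin P$. The \emph{stratum}
$X_\Omega(y,z)$ consists of the $P$ such that, for every $\lambda\in\Lambda^+$, the
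set $C_P(\lambda)$ has greatest element $y\lambda$ and least element $z\lambda$.
This is the definition of \cite[5.2.1, 5.3.3]{G}. The strata of $R$, $S^w$,
$\check S^w$ are denoted there by $X(y,z)$, $Y_w(y,z)$, $X_w(y,z)$ respectively.

The group $\Gamma=\Hom(\Lambda,\{\pm1\})\cong\ZZ_2^l$ acts on $R$ and on
$\check S^w$. An element $\gamma$ multiplies $R_\lambda$ by $\gamma(\lambda)$. In
$\check S^w$ it fixes $S^w$ and multiplies $\tau(\nu)$ by $\gamma(\nu)$.

\section{Two lemmas from ring theory}

Both lemmas are of a familiar kind; compare \cite[Ch.~II.3]{BG}. We include proofs
because our rings are not assumed noetherian.

\subsection{}\label{normal}
Let $D$ be a $K$-algebra which is a domain, and let $n\in D$ be a non-zero normal
element. Put $D'=D[n^{-1}]$.

\begin{lem}
If the automorphism $\phi(a)=nan^{-1}$ of $D$ is locally finite, then contraction
is a homeomorphism of $\Spec D'$ onto $\{P\in\Spec D: n\notin P\}$.
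\end{lem}

\begin{proof}
If $P$ is prime and $n\notin P$, then $n$ is regular modulo $P$ and $\phi(P)=P$.
So $PD'$ is a prime ideal which contracts to $P$. Conversely, let $P'\in\Spec D'$,
and let $a,b\in D$ satisfy $aDb\subseteq P'$. Then $aD\phi^j(b)\subseteq P'$ for
$j\ge0$, and hence for all $j\in\ZZ$ by local finiteness. Thus $aD'b\subseteq P'$,
and $P'\cap D$ is prime. Every ideal of $D'$ is generated by its contraction, so
contraction is injective and is a homeomorphism onto its image.
\end{proof}

\subsection{}\label{simple}
Let $B$ be a domain graded by a free abelian group, and let $Z$ be its centre.
Assume that $B$ is \emph{graded simple}: its only graded ideals are $0$ and $B$.

\begin{lem}
{\rm(i)} Contraction is a homeomorphism of $\Spec B$ onto $\Spec Z$.

{\rm(ii)} Let $B$ be a graded subring of a graded domain $B'$. Suppose that for
each $t\in B'$ there is a non-zero homogeneous $u\in B$ with $ut\in B$. Then $B'$
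is graded simple and has centre $Z$.
\end{lem}

\begin{proof}
(i) The ring $Z$ is graded and its non-zero homogeneous elements are units. So $B$
is a free $Z$-module with a basis containing $1$, and $BJ\cap Z=J$ for every ideal
$J$ of $Z$.

Let $I$ be an ideal of $B$ and $0\ne a\in I$. Write $\supp a$ for the set of
degrees $h$ with $a_h\ne0$. Among the non-zero elements of $I$ supported in a
translate of $\supp a$, choose $s$ with the fewest components. Take
$h\in\supp s$ and write $1=\sum u_js_hv_j$, where $u_j,v_j$ are homogeneous and
their degrees add up to $-h$. Replacing $s$ by $\sum u_jsv_j$, we may assume
$s_0=1$. For homogeneous $b$ the element $bs-sb$ has fewer components than $s$, so
it is zero by the choice of $s$. Thus $s\in I\cap Z$. If
$g+\supp s\subseteq\supp a$, then $a-a_gs\in I$ has fewer components than $a$. By
induction $I=B(I\cap Z)$.

Hence $J\mapsto BJ$ is a bijection between the ideals of $Z$ and of $B$. It
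preserves inclusions and products, which gives (i).

(ii) A non-zero graded ideal of $B'$ meets $B$ non-trivially, so it contains $1$.
If $s\in Z$ and $ut\in B$, then $u(st-ts)=0$, so $s$ is central in $B'$.
Conversely, let $t\in B'$ be homogeneous and central. Then $\{b\in B:bt\in B\}$ is
a non-zero graded ideal of $B$, so $t\in B$.
\end{proof}

\section{Conjugation by an extremal element}

\subsection{}\label{depth}
Fix $w\in W$ and a choice of sign. Write $A=R^w$, $c=c_w$ and $Q=(Q(w)^\pm)^w$.
Define the \emph{depth} of a non-zero $a\in A$ of bidegree $(\lambda,\eta)$ by
$$d(a)=\br{a,c}=(\lambda-w^{-1}\eta,\rho).$$
By (F1) one has $w^{-1}\eta\le\lambda$. So depth is a grading of $A$ by
non-negative integers, and the part of depth $0$ is spanned by the $c_w^\lambda$.
Let $\fm$ be the ideal spanned by the homogeneous elements of positive depth. It
contains $Q$, $c.U^+_>$ and $c.U^-_>$.

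Define an automorphism $\sigma$ of $A$ by
$$\sigma(a)=q^{\mp d(a)}\,c^{-1}ac\qquad(a\text{ homogeneous}).$$
It preserves every homogeneous component and every graded ideal.

\subsection{}\label{split}
The whole proof rests on the following statement.

\begin{prop}
{\rm(i)} The ideal $Q$ of $A$ is generated by $c.U^\pm_>$.

{\rm(ii)} For every graded ideal $I$ of $A$,
$$A/I=(A/I)^\sigma\oplus(Q+I)/I ,$$
where $(A/I)^\sigma$ is the subalgebra of elements fixed by $\sigma$.
\end{prop}

\begin{proof}
Let $N\subseteq Q$ be the ideal generated by $c.U^\pm_>$. By \eqref{C},
\begin{equation}\label{one}
\sigma(a)\equiv a\pmod N\qquad\text{for all }a\in A .
\end{equation}
Now let $a\in Q(w)^\pm$ be homogeneous and apply \eqref{R} to the pair $(c,a)$.
Since $a.U^\pm_>\subseteq Q$ and $c.U^\mp_>\subseteq\fm$, we get
$ca-q^{\pm d(a)}ac\in Q\fm+\fm Q$. Put $p=q^{\mp2}$. Multiplying on the left by
powers of $c^{-1}$, we obtain
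\begin{equation}\label{two}
\sigma(a)\equiv p^{\,d(a)}a\pmod{Q\fm+\fm Q}\qquad\text{for all homogeneous }a\in Q .
\end{equation}

We claim that all eigenvalues of $\sigma$ on a component $Q_h$, taken in an
algebraic closure of $K$, lie in $\{p,p^2,p^3,\dots\}$. By \eqref{one}, the claim
for $h$ implies that the eigenvalues on $A_h$ lie in $\{1,p,p^2,\dots\}$.

We use induction on the depth $d$ of $h$. If $d=0$, then $Q_h=0$. Let $d>0$. The
space $(Q\fm+\fm Q)_h$ is a sum of $\sigma$-equivariant images of tensor products
$Q_{h'}\otimes A_{h''}$, where $h'+h''=h$ and both $h'$ and $h''$ have positive
depth. Both depths are less than $d$, so the eigenvalues on this space are
positive powers of $p$. On the quotient of $Q_h$ by it, $\sigma$ is the scalar
$p^d$ by \eqref{two}. This proves the claim.

As $p$ is not a root of unity, $\sigma-1$ is bijective on $Q$ and on $(Q+I)/I$.
With \eqref{one} this gives $Q=(\sigma-1)Q\subseteq N$, which is (i). Moreover
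$\sigma-1$ maps $A/I$ into the subspace $(Q+I)/I$, on which it is bijective. So its
kernel is a complement to that subspace, which is (ii).
\end{proof}

\section{The graded primes of $R$}

\subsection{}\label{exist}
For $y\le z$ put $\tilde Q=Q(y)^-+Q(z)^+$. Following \cite[6.7]{G}, set
$$Q(y,z)=R\cap\tilde Q^z=\{a\in R:\ (c_z)^ja\in Q(y)^-+Q(z)^+\text{ for some }j\ge0\}.$$

\begin{prop}
The graded ideal $Q(y,z)$ is completely prime, and it contains none of the elements
$c_y^\lambda$, $c_z^\lambda$. Moreover $Q(y,z)=R\cap\tilde Q^y$.
\end{prop}

\begin{proof}
By \eqref{B}, $c_z\notin Q(y)^-$. So $D=R^z/(Q(y)^-)^z$ is a domain containing
$R/Q(y)^-$. Apply Proposition~\ref{split}(ii) with $w=z$, the upper sign and
$I=(Q(y)^-)^z$. It shows that the natural map
$$D^\sigma\longrightarrow R^z/\tilde Q^z$$
is an isomorphism. Hence $R^z/\tilde Q^z$ is a domain. So $Q(y,z)$ is completely
prime and contains no $c_z^\lambda$.

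By \eqref{C} modulo $Q(y)^-$, we have
$c_zc_y^\lambda=q^{-d(c_y^\lambda)}c_y^\lambda c_z$ in $D$. This says that
$\sigma$ fixes $c_y^\lambda$. Thus $c_y^\lambda$ is a non-zero element of
$D^\sigma$, and its image in $R^z/\tilde Q^z$ is non-zero.

The same argument applies with $w=y$, the lower sign and $I=(Q(z)^+)^y$. It shows
that $Q'=R\cap\tilde Q^y$ is completely prime and contains neither $c_y$ nor $c_z$.
A completely prime ideal containing $\tilde Q$ but not $c_z$ contains $Q(y,z)$.
So $Q(y,z)\subseteq Q'$, and symmetrically $Q'\subseteq Q(y,z)$.
\end{proof}

\subsection{}\label{order}
The two descriptions of $Q(y,z)$ determine the inclusions among these ideals.

\begin{cor}
Let $y\le z$ and $y'\le z'$.

{\rm(i)} $Q(y,z)\subseteq Q(y',z')$ if and only if $y\le y'$ and $z'\le z$.

{\rm(ii)} $c_w\notin Q(y,z)$ if and only if $y\le w\le z$.
\end{cor}

\begin{proof}
The ``only if'' part of (ii) follows from \eqref{B}. Applied to $c_{y'}$ and
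$c_{z'}$, it gives the ``only if'' part of (i). Now let $y\le y'\le z'\le z$.
By \eqref{B}, the description in $R^z$ gives $Q(y,z)\subseteq Q(y',z)$, and the
description in $R^{y'}$ gives $Q(y',z)\subseteq Q(y',z')$. Finally, if
$y\le w\le z$, then $Q(y,z)$ lies in $Q(w,w)$, which does not contain $c_w$.
\end{proof}

\subsection{}\label{unique}
Put $n=c_yc_z$. By \eqref{C} and~\ref{exist}, $n$ is a non-zero normal element of
$R/Q(y,z)$.

\begin{prop}
A graded ideal $I$ of $R$ which strictly contains $Q(y,z)$ contains a power of $n$.
\end{prop}

\begin{proof}
Use the notation of~\ref{depth} with $w=z$ and the upper sign, so that
$A=A^\sigma\oplus Q$. Take a homogeneous $a\in I^z\setminus\tilde Q^z$. Subtracting
its component in $Q$, we may assume $a\in A^\sigma$. Multiplying by a power of
$c_z$, we may also assume $a\in R_\lambda$ for some $\lambda$.

Let $b=c_z^\nu$ with $\nu\in\Lambda^+$. Then $b\in A^\sigma$. By \eqref{C} the
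element $ab-q^{\br{a,b}}ba$ lies in $A^\sigma\cap Q=0$. So in $R$ we have
\begin{equation}\label{exact}
ab=q^{\br{a,b}}ba .
\end{equation}

We show by induction on length that $a.f\in I^z$ for every monomial $f$ in the
$f_i$. This holds for $f=1$. Let $f$ have weight $-\beta\ne0$. Then
$\Delta f-f\otimes1-\tau(\beta)\otimes f$ is a linear combination of terms
$f't\otimes f''$, where $t\in T$ and $f',f''$ are shorter monomials. Applying $f$
to \eqref{exact} and using the induction hypothesis, we get
$$(a.f)\,b\equiv q^{\br{a,b}+(\beta,z\nu)}\,b\,(a.f)\pmod{I^z}.$$
On the other hand $\br{a.f,b}=\br{a,b}-(\beta,z\nu)$, so \eqref{C} gives
$$(a.f)\,b\equiv q^{\br{a,b}-(\beta,z\nu)}\,b\,(a.f)\pmod{I^z}.$$
Choose $\nu$ with $(\beta,z\nu)\ne0$. Since $b$ is a unit of $A$, it follows that
$a.f\in I^z$.

As $a\notin Q(y)^-$, some monomial $f$ satisfies $a(fu_{y\lambda})\ne0$. Then
$a.f$ is a non-zero multiple of $c_y^\lambda$. Thus $c_y^\lambda\in I^z$, and
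$(c_z)^j(c_y)^j\in I$ for large $j$. Modulo $Q(y,z)$ this element is a non-zero
multiple of $n^j$.
\end{proof}

\subsection{}\label{classify}
Call a proper graded ideal $P$ a \emph{graded prime} if $IJ\subseteq P$, for graded
ideals $I$ and $J$, implies $I\subseteq P$ or $J\subseteq P$. A homogeneous element
which is normal and non-zero modulo such a $P$ is regular modulo $P$.

\begin{prop}
Every graded prime $P$ of $R$ which does not contain $R_\rho$ equals $Q(y,z)$ for
some $y\le z$.
\end{prop}

\begin{proof}
Choose a homogeneous $b\in R_\rho\setminus P$ of minimal weight $\eta$. Then
$b.U^+_>\subseteq P$. By \eqref{C}, $b$ is normal, hence regular, modulo $P$. Taking
$a=b$ in \eqref{C} gives $(\eta,\eta)=(\rho,\rho)$. By (F1) we may take $b=c_z$ for
some $z\in W$. Now $P^z$ contains $c_z.U^+_>$, so it contains $Q(z)^+$ by
Proposition~\ref{split}(i). Therefore $P=P^z\cap R\supseteq Q(z)^+$.

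In the same way a maximal weight gives $y\in W$ such that $c_y$ is regular modulo
$P$ and $P\supseteq Q(y)^-$. Since $c_y\notin Q(z)^+$, we have $y\le z$. Then
$P=P^z\cap R\supseteq Q(y,z)$. No power of $c_yc_z$ lies in $P$, so $P=Q(y,z)$ by
Proposition~\ref{unique}.
\end{proof}

\section{The strata}

\subsection{}\label{core}
Let $\Omega$ be $R$, $S^w$ or $\check S^w$. To a graded ideal $I$ of $R$ we attach
the ideal $I_\Omega$ of $\Omega$ given in the three cases by
$$I,\qquad I^w\cap S^w,\qquad (I^w\cap S^w)\#\check T .$$
By~\ref{ore}, the map $I\mapsto I_\Omega$ preserves sums, and
$I_\Omega J_\Omega\subseteq(IJ)_\Omega$. So for $P\in\mathcal X_\Omega$ there is a
largest graded ideal $P^\circ$ of $R$ with $(P^\circ)_\Omega\subseteq P$, and it is
a graded prime.

If $\Omega=R$, then $R_\rho\not\subseteq P^\circ$ by the definition of $\Spec_+R$.
In the other two cases $c_w\notin P^\circ$, because $(c_w)_\Omega=1$. By
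Proposition~\ref{classify} and Corollary~\ref{order},
\begin{equation}\label{cover}
P^\circ=Q(y,z)\quad\text{for exactly one admissible pair }(y,z).
\end{equation}

\begin{lem}
Let $(y,z)$ be admissible, $n=c_yc_z$ and $P\in\mathcal X_\Omega$. The following
are equivalent:

{\rm(a)} $P\in X_\Omega(y,z)$;\qquad
{\rm(b)} $P^\circ=Q(y,z)$;\qquad
{\rm(c)} $P\supseteq Q(y,z)_\Omega$ and $n_\Omega\notin P$.
\end{lem}

\begin{proof}
Write $Q=Q(y,z)$. If a homogeneous $b\in R$ is normal modulo $Q$, then $Q+Rb$ is a
graded ideal and $(Q+Rb)_\Omega=Q_\Omega+\Omega b_\Omega$. Hence, when
$P\supseteq Q_\Omega$,
\begin{equation}\label{test}
b\in P^\circ\iff b_\Omega\in P .
\end{equation}
So (c) means that $P^\circ\supseteq Q$ and $n\notin P^\circ$. In that case $n$ is
regular modulo $P^\circ$, and Proposition~\ref{unique} gives (b). Conversely (b)
implies (c), since $n\notin Q$.

Assume (b). By \eqref{test} for $b=c_y^\lambda$ and $b=c_z^\lambda$, the set
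$C_P(\lambda)$ contains $y\lambda$ and $z\lambda$. Also
$R_{\lambda,\eta}\subseteq Q(y)^-+Q(z)^+$ unless $z\lambda\le\eta\le y\lambda$.
This gives (a). Finally, different strata are disjoint, as one sees from
$\lambda=\rho$. So (a) implies (b) by \eqref{cover}.
\end{proof}

\subsection{}\label{decomp}
We can now read off the stratification.

\begin{prop}
The space $\mathcal X_\Omega$ is the disjoint union of the strata $X_\Omega(y,z)$
over the admissible pairs. Each of them is locally closed and has a least element,
the completely prime ideal $Q(y,z)_\Omega$. The closure of $X_\Omega(y,z)$ in
$\mathcal X_\Omega$ is the union of the $X_\Omega(y',z')$ over the admissible pairs
with $y\le y'$ and $z'\le z$.
\end{prop}

\begin{proof}
The partition follows from \eqref{cover} and Lemma~\ref{core}. Write $Q=Q(y,z)$.
The ring $R/Q$ is a domain. For $y\le w\le z$ so is $R^w/Q^w$, by~\ref{order}(ii)
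and~\ref{ore}. The same then holds for its part of degree $0$, and for the
skew-product of that part with $\check T$. Hence $Q_\Omega$ is completely prime.
It does not contain $n_\Omega$, because $n\notin Q$ and, in the last two cases,
$Q^w\cap R=Q$.

By condition (c), the stratum is locally closed and $Q_\Omega$ is its least
element. Its closure is therefore
$\{P:P\supseteq Q_\Omega\}=\{P:P^\circ\supseteq Q\}$. It remains to apply
Corollary~\ref{order}(i).
\end{proof}

\subsection{}\label{compare}
Fix $y\le w\le z$, write $Q=Q(y,z)$ and form the graded domains
$$B=(R/Q)[n^{-1}]\ \subseteq\ B^w=(R^w/Q^w)[n^{-1}].$$
Let $B_0\subseteq B_0^w$ be their parts of degree $0$. The elements $c_y^\nu$ and
$c_z^\nu$ are units of $B$, so they make sense for all $\nu\in\Lambda$. By
\eqref{C}, for homogeneous $a\in B^w$,
\begin{equation}\label{torus}
a\,c_z^\nu=q^{\br{a,c_z^\nu}}c_z^\nu\,a,\qquad
a\,c_y^\nu=q^{-\br{a,c_y^\nu}}c_y^\nu\,a .
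\end{equation}

\begin{prop}
Let $Z$ be the centre of $B$. There are homeomorphisms
$$X(y,z)\cong\Spec Z\cong X_w(y,z),$$
which carry $\Gamma$-orbits onto $\Gamma$-orbits. The stratum $Y_w(y,z)$ is
homeomorphic to the spectrum of the centre of $B_0$.
\end{prop}

\begin{proof}
The element $n_\Omega$ is normal in $\Omega/Q_\Omega$. Conjugation by it is locally
finite, since it preserves the homogeneous components and, for $\check S^w$, their
products with each $\tau(\nu)$. Inverting $n_\Omega$ gives $B$, $B_0^w$ or
$B_0^w\#\check T$. By Lemma~\ref{core}(c) and Lemma~\ref{normal},
$$X(y,z)\cong\Spec B,\qquad Y_w(y,z)\cong\Spec B_0^w,\qquad
X_w(y,z)\cong\Spec(B_0^w\#\check T).$$
We have $B^w=\bigoplus_\nu B_0^wc_z^\nu$. Comparing \eqref{skew} with
\eqref{torus}, we see that $\tau(z\nu)\mapsto c_z^{-\nu}$ extends the identity of
$B_0^w$ to an isomorphism
$$B_0^w\#\check T\cong B^w .$$
It matches the action of $\gamma\in\Gamma$ on the left with that of $\gamma\circ z$
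on the right.

By Proposition~\ref{unique}, $B$ is graded simple. Every element of $B^w$ is
brought into $B$ by left multiplication by a power of $c_w$. So $B^w$ is graded
simple with centre $Z$, by Lemma~\ref{simple}(ii). Lemma~\ref{simple}(i) now gives
$\Gamma$-equivariant homeomorphisms $\Spec B\cong\Spec Z\cong\Spec B^w$.

If $I$ is a graded ideal of $B_0$, then $\bigoplus_\nu Ic_z^\nu$ is a graded ideal
of $B$ by \eqref{torus}. Hence $B_0$ is graded simple. The last assertion follows
from Lemma~\ref{simple} applied to $B_0\subseteq B_0^w$, with multipliers
$u=c_z^{-j\rho}c_w^{j\rho}$.
\end{proof}

\subsection{}\label{centre}
Let $\Lambda_0=\{\nu\in\Lambda:y\nu=z\nu\}$, and let $r(y^{-1}z)$ be the rank of
this lattice.

\begin{lem}
Both $Z$ and its ring of invariants $Z^\Gamma$ are Laurent polynomial rings over
$K$ in $r(y^{-1}z)$ variables.
\end{lem}

\begin{proof}
The non-zero homogeneous elements of $Z$ are units. So the component $F$ of $Z$ of
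bidegree $(0,0)$ is a field containing $K$. The construction of
$B=(R^z/\tilde Q^z)[n^{-1}]$ commutes with extension of the ground field. By
Proposition~\ref{unique} over $F$, the ring $B\otimes_KF$ is graded simple. The
multiplication map $B\otimes_KF\to B$ is therefore injective. It kills
$t\otimes1-1\otimes t$ for every $t\in F$, so $F=K$.

Thus the non-zero components of $Z$ are one dimensional, and their bidegrees form a
lattice. Choosing an element for each vector of a basis of this lattice presents
$Z$ as a Laurent polynomial ring.

By \eqref{torus}, a non-zero central element of bidegree $(\lambda,\eta)$ satisfies
$\eta=z\lambda=y\lambda$. So the lattice projects isomorphically onto a subgroup
$\Lambda'\subseteq\Lambda_0$. For $\nu\in\Lambda_0$ the element $c_y^\nu c_z^\nu$
is central, again by \eqref{torus}. Hence
$2\Lambda_0\subseteq\Lambda'\subseteq\Lambda_0$. Finally, $Z^\Gamma$ is the sum of
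the components whose degrees lie in $\Lambda'\cap2\Lambda=2\Lambda_0$. Both
$\Lambda'$ and $2\Lambda_0$ have rank $r(y^{-1}z)$.
\end{proof}

\subsection{}\label{main}
For a finite group $\Gamma$ acting on a commutative ring $Z$, the map
$\Spec Z\to\Spec Z^\Gamma$ is a closed surjection whose fibres are the orbits
\cite[Ch.~V, \S2]{Bo}. So $(\Spec Z)/\Gamma\cong\Spec Z^\Gamma$. Together with
\ref{decomp}--\ref{centre} this proves the theorem.

\begin{thm}
{\rm(i)} One has
$$\Spec_+R=\coprod_{y\le z}X(y,z).$$
Both $X(y,z)$ and $X(y,z)/\ZZ_2^l$ are homeomorphic to the spectrum of a Laurent
polynomial ring over $K$ in $r(y^{-1}z)$ variables.

{\rm(ii)} For every $w\in W$,
$$\Spec\check S^w=\coprod_{y\le w\le z}X_w(y,z),\qquad
\Spec S^w=\coprod_{y\le w\le z}Y_w(y,z).$$
There is a homeomorphism $X_w(y,z)\cong X(y,z)$ which respects the
$\ZZ_2^l$-orbits. Up to homeomorphism, $Y_w(y,z)$ does not depend on $w$.

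{\rm(iii)} The strata $X(y,z)$, $Y_w(y,z)$, $X_w(y,z)$ are locally closed. Their
least elements are, respectively, the completely prime ideals
$$Q(y,z),\qquad Q(y,z)^w\cap S^w,\qquad (Q(y,z)^w\cap S^w)\#\check T .$$
In each of the three spaces, the closure of the stratum indexed by $(y,z)$ is the
union of the strata indexed by the pairs $(y',z')$ with $y\le y'$ and $z'\le z$.
\end{thm}

Inclusion of primes is the specialization order of the Jacobson topology. The
homeomorphisms above are therefore also isomorphisms of ordered sets, which is the
form in which they are stated in \cite{G}.

\section{Appendix: list of symbols}

\noindent
\begin{tabular}{ll}
\ref{notation} & $K,\ \Lambda,\ \rho,\ T,\ \check T,\ \tau,\ U^\pm_>,\ V_w^\pm(\lambda)$\\
\ref{ring} & $R,\ R_\lambda,\ R_{\lambda,\eta},\ \br{a,b},\ c_w^\lambda,\ c_w$\\
\ref{demazure}, \ref{ore} & $Q(w)^\pm,\ R^w,\ I^w$\\
\ref{strata} & $S^w,\ \check S^w,\ \Spec_+R,\ \Omega,\ \mathcal X_\Omega,\ b_\Omega,\ X_\Omega(y,z),\ \Gamma$\\
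\ref{depth} & $d(a),\ \fm,\ \sigma$\\
\ref{exist}, \ref{unique} & $\tilde Q,\ Q(y,z),\ n$\\
\ref{core} & $I_\Omega,\ P^\circ$\\
\ref{compare}, \ref{centre} & $B,\ B^w,\ Z,\ \Lambda_0,\ r(y^{-1}z)$
\end{tabular}

\begin{thebibliography}{MC}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Commutative Algebra, Chapters 1--7},
Springer, 1989.

\bibitem[BG]{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on Algebraic
Quantum Groups}, Birkh\"auser, 2002.

\bibitem[GY]{GY} J.~Geiger and M.~Yakimov, Quantum Schubert cells via
representation theory and ring theory, \emph{Michigan Math. J.} {\bf 63} (2014);
arXiv:1203.3780.

\bibitem[GL]{GL} K.~R.~Goodearl and E.~S.~Letzter, The Dixmier--Moeglin
equivalence in quantum coordinate rings and quantized Weyl algebras,
\emph{Trans. Amer. Math. Soc.} {\bf 352} (2000), 1381--1403.

\bibitem[G]{G} M.~Gorelik, The prime spectrum of a quantum Bruhat cell translate,
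arXiv:q-alg/9707009 (we use the numbering of this version). Published as: The prime
and the primitive spectra of a quantum Bruhat cell translate, \emph{J. Algebra}
{\bf 227} (2000), 211--253.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Lectures on Quantum Groups}, Graduate
Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem[J]{J} A.~Joseph, \emph{Quantum Groups and Their Primitive Ideals},
Springer, 1995.

\bibitem[MC]{MC} A.~M\'eriaux and G.~Cauchon, Admissible diagrams in $U_q^w(\fg)$
and combinatoric properties of Weyl groups, \emph{Represent. Theory} {\bf 14}
(2010), 645--687.

\bibitem[Y1]{Y1} M.~Yakimov, Invariant prime ideals in quantizations of nilpotent
Lie algebras, \emph{Proc. London Math. Soc.} {\bf 101} (2010); arXiv:0905.0852.

\bibitem[Y2]{Y2} M.~Yakimov, A classification of $H$-primes of quantum partial flag
varieties, \emph{Proc. Amer. Math. Soc.} {\bf 138} (2010); arXiv:0910.0997.

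\bibitem[Y3]{Y3} M.~Yakimov, Spectra and catenarity of multiparameter quantum
Schubert cells, \emph{Glasgow Math. J.} {\bf 55A} (2013); arXiv:1112.2235.

\end{thebibliography}

\end{document}
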